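\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}\newcommand{\Fp}{\mathbb F_p}
\newcommand{\mm}{\mathfrak m}\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}\newcommand{\qq}{\mathfrak q}
\newcommand{\cC}{\mathcal C}\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\rk}{rank}\DeclareMathOperator{\vol}{vol}
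\DeclareMathOperator{\jmp}{jump}\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Local cohomology and the size of hypergeometric rank-jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matusevich, Miller and Walther proved that the local cohomology of the
semigroup ring $\CC[\NN A]$ determines where the rank of the
hypergeometric system $H_A(\beta)$ exceeds $\vol(A)$. We show that it
also governs the size of the excess. If $\beta$ lies in the Zariski
closure of the degrees of $H^k_\mm(\CC[\NN A])$, then the rank is at
least $\vol(A)+d-k$, and this is optimal for all $1\le k<d$. For every
matrix, pointed or not, we give an explicit weighted sum of local
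cohomology dimensions that bounds the excess from above and determines
it up to a factor depending only on~$d$. The lower bound comes from a
new inequality between the depth and the number of generators of a
module with a Frobenius action. The corresponding binomial lower bound
for higher Euler--Koszul homology holds for simplices, but we show that
it fails in general.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gelfand, Graev, Kapranov and Zelevinsky associated a system of
differential equations to each $d\times n$ integer matrix $A=(a_{ij})$
of rank~$d$ and each $\beta\in\CC^d$. It is the left ideal $H_A(\beta)$
of the Weyl algebra $D$ generated by the toric ideal
$I_A=\langle\partial^u-\partial^{u'}\mid Au=Au'\rangle$ and the
operators $E_i-\beta_i$, where $E_i=\sum_ja_{ij}x_j\partial_j$. After a
change of basis, which does not alter the system, we assume that the
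columns $a_1,\dots,a_n$ generate~$\ZZ^d$. For generic $\beta$ the
holonomic rank is the normalized volume $\vol(A)$ of $\conv(0,A)$
\cite{GKZ89,Ado94}. Sturmfels and Takayama \cite{ST98} discovered that
the difference
\[
 \jmp(\beta)=\rk H_A(\beta)-\vol(A)
\]
can be positive.

The parameters where this happens were identified by Matusevich, Miller
and Walther \cite{MMW05}. Grade the semigroup ring
$S_A=\CC[\NN A]$ by $\deg t^\alpha=\alpha$; this is opposite to the sign
in \cite{MMW05}. Suppose that $A$ is \emph{pointed}, meaning that its
columns lie in an open half-space, and let $\mm$ be the maximal graded
ideal of~$S_A$. Write $E_A^k\subseteq\CC^d$ for the Zariski closure of
the set of degrees in which $H^k_\mm(S_A)$ is nonzero. Their theorem says
that $\jmp(\beta)\ge1$ if $\beta\in\bigcup_{k<d}E^k_A$, and that
$\jmp(\beta)=0$ otherwise.

The size of the jump has been studied from two sides. On one side it has
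been compared with the volume. There are upper bounds in
\cite{SST00,BFF22,BFF24} and families with large jumps in
\cite{MW07,Fer13}. On the other side it has been computed from the
combinatorics of $\ZZ^d\smallsetminus\NN A$, for projective curves in
\cite{CDD99} and for $d=3$ by Okuyama \cite{Oku06}. Berkesch
\cite{Ber11} approached the general case through a spectral sequence.
For the class of \emph{simple} parameters there is a closed formula
\cite{Oku06,Ber11}, but the general computation involves alternating
sums, from which inequalities are hard to extract. Berkesch also showed
that the sets $E^k_A$ do not determine the rank. As far as we know, the
only lower bound that has been derived from them for general $A$
is~$1$. Our main result is the optimal one.

\begin{thm}\label{t:main}
Let $A$ be pointed. If $\beta\in E^k_A$, then
\[
 \rk H_A(\beta)\ \ge\ \vol(A)+d-k.
\]
In particular, some parameter has $\jmp(\beta)\ge\dim S_A-\depth S_A$.
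For all $1\le k<d$ there is a matrix with $\depth S_A=k$ for which every
nonzero jump equals $d-k$.
\end{thm}

Theorem~\ref{t:main} is part of a two-sided estimate that needs no
hypothesis on~$A$. A \emph{face} $F$ is the set of columns, or of their
indices, on a face of the cone $\RR_{\ge0}A$. Let $e_F=d-\dim F$, and
let $\vol(F)$ be the volume of $\conv(0,F)$ normalized in the lattice
$\ZZ F$; it equals $1$ if $\dim F=0$. With
$\pp_F=\langle t^{a_j}\mid j\notin F\rangle$, put
\[
 h^q_F(\alpha)=\dim_\CC H^q_{\pp_F}\bigl(\CC[\NN A+\ZZ F]\bigr)_\alpha ,
 \qquad
 \Lambda_F(\beta)=\bigl(\ZZ^d\cap(\beta+\CC F)\bigr)/\ZZ F .
\]
The number $h^q_F(\alpha)$ depends only on $\alpha$ modulo $\ZZ F$, and
the set $\Lambda_F(\beta)$ is finite. Let $\delta_F(\alpha)$ be the
largest value of $e_F-q$ with $h^q_F(\alpha)\ne0$, or $0$ if there is no
such~$q$. Define
\begin{align*}
 L(\beta)&=\max_F\ \vol(F)\sum_{\alpha\in\Lambda_F(\beta)}\delta_F(\alpha),\\
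 U(\beta)&=\sum_F\ \vol(F)\sum_{\alpha\in\Lambda_F(\beta)}\
            \sum_{q<e_F}\binom{e_F-1}{q}h^q_F(\alpha).
\end{align*}

\begin{thm}\label{t:two}
For every $A$, pointed or not, and every $\beta\in\CC^d$,
\[
 \max\bigl\{L(\beta),\,64^{-d}\,U(\beta)\bigr\}\ \le\ \jmp(\beta)\ \le\ U(\beta).
\]
If the faces that contribute to $U(\beta)$ are pairwise incomparable,
then $\jmp(\beta)=U(\beta)$.
\end{thm}

For pointed $A$, both $L$ and $U$ are positive exactly on
$\bigcup_{k<d}E^k_A$, so Theorem~\ref{t:two} contains
\cite[Theorem~1.1]{MMW05}. At simple parameters $L=U$, and we recover
the formula of Okuyama and Berkesch. The binomial weights in $U$ are
those of the Buchsbaum invariant \cite{SV86}. We have not optimized the
constant $64^{-d}$.

\subsection*{Methods and results}
In \cite{MMW05} a rank-jump is a failure of flatness of a coherent
sheaf on the parameter space. The jump is the local number of generators
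of this sheaf minus its rank, while the integer $d-k$ is at most its
local projective dimension. For arbitrary torsion-free modules the
first quantity does not bound the second, since ideals with three
generators can have arbitrarily large projective dimension
\cite{Bur68}. Theorem~\ref{t:main} therefore needs further structure,
which we find in characteristic~$p$.

Section~\ref{s:frob} proves the required inequality for modules with a
Frobenius action (Theorem~\ref{t:frob}). Its closest antecedent is the
bound of De Stefani and N\'u\~nez-Betancourt \cite{DN18} on the
projective dimension of an $F$-pure ring by its number of defining
equations. That bound concerns ideals, whereas we need modules of
arbitrarily large rank, with the rank subtracted.

Sections~\ref{s:faces} and~\ref{s:model} replace the hypergeometric
family near $\beta$ by a direct sum of monomial ideals in a
Stanley--Reisner ring, which can be reduced modulo~$p$. This step adapts
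known ideas. Gamma series with values in Stanley--Reisner rings appear
in work of Stienstra \cite{Sti98} and of Borisov and Horja \cite{BH13}.
The case of a simplex was studied in \cite{Sai02,MM06}, and Okuyama
\cite{Oku26} describes formal solutions for arbitrary $A$ by related
finite modules. Section~\ref{s:gens} estimates the number of generators
of our ideals, and Section~\ref{s:size} deduces the two theorems above.
Section~\ref{s:higher} disproves the natural extension of
Theorem~\ref{t:main} to higher Euler--Koszul homology.

\section{Depth and generators of Frobenius modules}\label{s:frob}

This section is independent of hypergeometric systems. For a finitely
generated module $N$ over a local domain, or a graded one over a
polynomial ring, let $\mu(N)$ be its minimal number of generators, and
put
\[
 \chi(N)=\mu(N)-\rk N .
\]
A \emph{Frobenius module} over a Noetherian $\Fp$-algebra $B$ is a
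finitely generated module $P$ with an additive endomorphism $\varphi$
satisfying $\varphi(bz)=b^p\varphi(z)$. The map $\varphi$ also acts on
the local cohomology of~$P$.

\begin{thm}\label{t:frob}
Let $(R,\nn)$ be a regular local ring of dimension $e$ and
characteristic~$p$, and let $N$ be a torsion-free Frobenius module
over~$R$. If $\varphi$ fixes a nonzero element of $H^q_\nn(N)$, then
$\chi(N)\ge e-q$.
\end{thm}

The proof uses basic \'etale cohomology, for which we refer to
\cite{Mil80}. A Frobenius module $P$ defines a quasi-coherent \'etale
sheaf $\tilde P$ on $\Spec B$, and $\varphi$ extends to it. Let
$\Sol(P)$ be the kernel of $\varphi-1$ on~$\tilde P$.

Given a surjection $G=B^m\to P$, we can lift $\varphi$ to $G$ by lifting
its values on a basis. Then $\varphi(z)=\Theta\cdot(z_1^p,\dots,z_m^p)$
for a matrix~$\Theta$. The endomorphism $\varphi-1$ of $\mathbb A^m_B$
has Jacobian matrix $-1$, so it is \'etale. It is surjective, because on
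each geometric fiber it is an \'etale endomorphism of a connected group.
Hence $\Sol(G)$ is represented by an affine \'etale $B$-scheme, and
$\varphi-1$ is surjective on $\tilde G$ and on~$\tilde P$. It follows
that $\Sol$ is an exact functor. \'Etale and Zariski cohomology agree for
quasi-coherent sheaves, so every ideal $\mathfrak a$ gives an exact
sequence of cohomology with supports
\begin{equation}\label{e:AS}
 \cdots\to H^q_{\mathfrak a}(\Sol P)\to H^q_{\mathfrak a}(P)
 \xrightarrow{\varphi-1}H^q_{\mathfrak a}(P)\to
 H^{q+1}_{\mathfrak a}(\Sol P)\to\cdots .
\end{equation}

The next lemma is a local form of the Artin vanishing theorem for
perverse $\Fp$-sheaves \cite{BBLSZ}. We include a direct proof.

\begin{lemma}\label{l:affine}
Let $u\colon Y\to\Spec R$ be \'etale with $Y$ affine, and let $\cL$ be a
locally constant sheaf of finite-dimensional $\Fp$-vector spaces on~$Y$.
Then $H^q_\nn(u_!\cL)=0$ for $q<e$.
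\end{lemma}

\begin{proof}
Write $Y=\Spec B$. By Zariski's main theorem there is a finite
$R$-subalgebra $C\subseteq B$ such that $\iota\colon Y\to\Spec C$ is an
open immersion, and $u_!\cL$ is the finite direct image of
$\iota_!\cL$. Let $I\subseteq C$ define the complement of~$Y$. Then
$IB=B$, and $C_g=B_g$ for all $g\in I$.

The projective $B$-module $P=\Gamma(Y,\cL\otimes_{\Fp}\mathcal O_Y)$ is
a Frobenius module with $\Sol(P)=\cL$. Choose a finitely generated
$C$-submodule $P_0$ that generates $P$ over~$B$. Each element of $P/P_0$
is killed by a power of $I$, so $I^a\varphi(P_0)\subseteq P_0$ for
some~$a$. Put $Q=I^{a+1}P_0$. For $l>a$ we have
$\varphi(I^lP_0)\subseteq I^{pl-a}P_0\subseteq I^{l+1}P_0$. Thus $Q$ is
a Frobenius module over $C$, and
\[
 \varphi^l(Q)\subseteq I^lQ\qquad\text{for all }l\ge0 .
\]
By Krull's intersection theorem, the stalks of $\Sol(Q)$ vanish along
$V(I)$. Hence $\Sol(Q)=\iota_!\cL$. By \eqref{e:AS}, it suffices to
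prove that $\varphi$ is nilpotent on $H^q_\nn(Q)$ for all $q<e$.

This module is the Matlis dual of the finite $C$-module
$\Ext^{e-q}_R(Q,R)$. If $\qq\in Y$ lies over $\pp$, then the completion
of the latter at $\qq$ is
$\Ext^{e-q}_{\hat R_\pp}(\hat Q_\qq,\hat R_\pp)$. It vanishes because
$\hat Q_\qq$ is finite and flat over~$\hat R_\pp$. Therefore
$I^bH^q_\nn(Q)=0$ for some~$b$. Write $1=\sum g_ig_i'$ with $g_i\in I^b$
and $g_i'\in B$, and take $l$ so large that $g_i'I^l\subseteq C$ for
all~$i$. The inclusion $I^lQ\to Q$ is the sum of the composites
\[
 I^lQ\xrightarrow{\ g_i'\ }Q\xrightarrow{\ g_i\ }Q,
\]
so it induces zero on $H^q_\nn$. As $\varphi^l$ factors through this
inclusion, it is zero on $H^q_\nn(Q)$.
\end{proof}

We now resolve a sheaf of vector spaces by its flags of subspaces. For a
single finite vector space, resolutions of this kind go back to Lusztig
\cite{Lus74}.

\begin{lemma}\label{l:flags}
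Let $\cZ$ be a sheaf of $\Fp$-vector spaces represented by an affine
\'etale $R$-scheme. If its stalks have dimension at most $r$, then
$H^q_\nn(\cZ)=0$ for $q\le e-r$.
\end{lemma}

\begin{proof}
The zero section of $\cZ$ is open and closed. Hence the linearly
independent $l$-tuples form an open and closed subscheme of $\cZ^l$,
which is again affine and \'etale. The group $GL_l(\Fp)$ acts freely on
it. Taking quotients by parabolic subgroups, and then a finite disjoint
union, we obtain for each $i\ge0$ an affine \'etale scheme
$u_i\colon Y_i\to\Spec R$ whose geometric fiber at $\xi$ is the set of
flags
\[
 0\ne W_0\subsetneq W_1\subsetneq\dots\subsetneq W_i\subseteq\cZ_\xi .
\]
It is empty for $i\ge r$. Let $\cL_i\subseteq u_i^*\cZ$ be the locally
constant sheaf with stalk $W_0$. Omitting one member of a flag gives a
map $f\colon Y_i\to Y_{i-1}$ and an inclusion
$\cL_i\subseteq f^*\cL_{i-1}$. Alternating sums of the adjoint maps
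define a complex
\[
 0\to (u_{r-1})_!\cL_{r-1}\to\dots\to (u_0)_!\cL_0\to\cZ\to0 .
\]
This complex is exact. Indeed, on the stalk at $\xi$ a contracting
homotopy appends $\cZ_\xi$ to a flag, with sign $(-1)^{i+1}$, and is
zero on flags that already end in~$\cZ_\xi$. If $q\le e-r$, then
Lemma~\ref{l:affine} gives $H^{q+i}_\nn((u_i)_!\cL_i)=0$ for
$0\le i<r$. Hence $H^q_\nn(\cZ)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frob}]
Take an exact sequence $0\to Z\to G\to N\to0$ of Frobenius modules with
$G$ free of rank $\mu(N)$. Then $Z$ has rank $r=\chi(N)$.

The affine \'etale scheme $\Sol(G)$ is regular, so its connected
components are integral. Since $N$ embeds in a free module, the image in
$\tilde N$ of the universal section is a vector of regular functions. If
it vanishes on a nonempty scheme \'etale over a component, then it
vanishes on the whole component. Thus $\Sol(Z)$ is represented by a
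union of components of $\Sol(G)$, and it is affine and \'etale.

A stalk of $\Sol(Z)$ consists of fixed vectors in $K\otimes_RZ$, where
$K$ is the fraction field of a strict henselization. Fixed vectors that
are independent over $\Fp$ are independent over $K$: apply $\varphi$ to
a shortest relation having one coefficient equal to~$1$. So the stalks
have dimension at most~$r$.

Suppose that $q<e-r$. Then $H^{q+1}_\nn(\Sol Z)=0$ by
Lemma~\ref{l:flags}, and $H^q_\nn(\Sol G)=0$ by \eqref{e:AS}. Hence
$H^q_\nn(\Sol N)=0$. By \eqref{e:AS} again, $\varphi-1$ is injective on
$H^q_\nn(N)$, contrary to the hypothesis.
\end{proof}

\section{Local cohomology along faces}\label{s:faces}

We return to the matrix $A$. In this section we express the numbers
$h^q_F(\alpha)$ first through the faces of $A$ and then through a
triangulation.

Let $\cI_F(\alpha)$ be the \emph{Ishida complex}. It has one copy of
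$\CC$, in cohomological degree $\dim G-\dim F$, for each face
$G\supseteq F$ with $\alpha\in\NN A+\ZZ G$. Its differential is given by
incidence signs.

\begin{lemma}\label{l:ishida}
We have $h^q_F(\alpha)=\dim H^q\cI_F(\alpha)$. If $A$ is pointed, then
$\beta\in E^k_A$ if and only if $h_F^{k-\dim F}(\alpha)\ne0$ for some
face $F$ and some $\alpha\in\Lambda_F(\beta)$.
\end{lemma}

\begin{proof}
Over the ring of a pointed affine semigroup $Q$, the local cohomology of
any module at the maximal monomial ideal is computed by its complex of
localizations along faces \cite[Theorem~6.2.5]{BH93}. Apply this to the
module $\CC[\NN A+\ZZ F]$, taking for $Q$ the intersection of
$\NN A+\ZZ F$ with a rational complement of $\RR F$. Every element of
$\NN A$ has a positive multiple in $Q+\ZZ F$. So the faces of $Q$
correspond to the faces $G\supseteq F$ and give the same localizations,
and the maximal monomial ideal generates $\pp_F$ up to radical. This
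proves the first claim.

Let $A$ be pointed and put $a_F=\sum_{j\in F}a_j$. Fix $\alpha$, let
$l$ be large, and let $\gamma\in\NN F$. If $G\not\supseteq F$, then a
supporting functional of $G$ is negative on $\alpha-la_F-\gamma$. The
first claim therefore gives
\[
 \dim H^k_\mm(S_A)_{\alpha-la_F-\gamma}=h_F^{k-\dim F}(\alpha).
\]
If this number is nonzero, then $\alpha+\CC F\subseteq E^k_A$.
Conversely, the graded dual of $H^k_\mm(S_A)$ is finitely generated. A
prime filtration of it shows that the degrees of $H^k_\mm(S_A)$ form a
finite union of sets $\alpha-\NN F$. For each of these sets, the display
gives $h_F^{k-\dim F}(\alpha)\neq0$.
\end{proof}

Fix a generic $w\in\RR^n$ close to $(1,\dots,1)$. Let $\Sigma$ be the
associated regular triangulation: $\sigma\subseteq\{1,\dots,n\}$ belongs
to $\Sigma$ if some linear form $\ell_\sigma$ satisfies
$\ell_\sigma(a_j)=w_j$ for $j\in\sigma$ and $\ell_\sigma(a_j)<w_j$ for
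$j\notin\sigma$. The cones $\RR_{\ge0}\sigma$ form a simplicial fan with
support $\RR_{\ge0}A$. Because $w$ is close to $(1,\dots,1)$, the
simplices $\conv(0,\sigma)$ triangulate $\conv(0,A)$. For each face $F$,
the complex $\Sigma_F=\{\sigma\in\Sigma\mid\sigma\subseteq F\}$ is a
ball or a sphere. Hence it and its links are Cohen--Macaulay over every
field. Writing $\max\Sigma_F$ for its set of maximal simplices, we have
\begin{equation}\label{e:vol}
 \vol(F)=\sum_{\rho\in\max\Sigma_F}[\ZZ F:\ZZ\rho].
\end{equation}

Let $\CC[\Sigma]$ be the Stanley--Reisner ring in variables
$s_1,\dots,s_n$ of degree~$1$, and put
$s_\sigma=\prod_{j\in\sigma}s_j$. The forms $y_i=\sum_ja_{ij}s_j$ are a
system of parameters. So $\CC[\Sigma]$ is finite and free over
$T=\CC[y_1,\dots,y_d]$.

\begin{defn}
Fix $\beta\in\CC^d$. A \emph{sector} is a coset $v=z+\ker_\ZZ A$ in
$\CC^n$ such that $Az=\beta$ and $\tau_v=\{j\mid z_j\notin\ZZ\}$ belongs
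to~$\Sigma$. Put $\alpha_v=\sum_{j\notin\tau_v}z_ja_j$, which is well
defined modulo $\ZZ\tau_v$, and set
\[
 \Omega_v=\{\sigma\in\Sigma\mid\tau_v\subseteq\sigma,\
            \alpha_v\in\NN A+\ZZ\sigma\},\qquad
 N_v=\langle s_\sigma\mid\sigma\in\Omega_v\rangle\subseteq\CC[\Sigma].
\]
Let $m_F(v)$ be the number of $\rho\in\max\Sigma_F$ that
contain~$\tau_v$.
\end{defn}

Let $\bar\sigma$ be the smallest face containing $\sigma$. Then
$\NN A+\ZZ\sigma=\NN A+\ZZ\bar\sigma$, since $\sum_{j\in\sigma}a_j$ is in
the relative interior of that face. In particular, $\Omega_v$ includes
every maximal simplex that contains~$\tau_v$. Thus $N_v$ is a
torsion-free $T$-module of rank $m_A(v)$.

\begin{lemma}\label{l:count}
There are finitely many sectors. If $\tau_v\subseteq F$, then $\alpha_v$
defines a class in $\Lambda_F(\beta)$. For each class in
$\Lambda_F(\beta)$, the sum of $m_F(v)$ over the sectors defining it is
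$\vol(F)$.
\end{lemma}

\begin{proof}
For $\rho\in\Sigma$, consider the map $v\mapsto\alpha_v$ from the
sectors with $\tau_v\subseteq\rho$ to the finite set
$(\ZZ^d\cap(\beta+\CC\rho))/\ZZ\rho$. It is surjective because
$\ZZ A=\ZZ^d$, and injective because the columns in $\rho$ are linearly
independent. If $\rho\in\max\Sigma_F$, then each class in
$\Lambda_F(\beta)$ has $[\ZZ F:\ZZ\rho]$ preimages in this set. Now sum
over $\rho$ and use \eqref{e:vol}.
\end{proof}

For $\tau_v\subseteq\rho\in\Sigma$, let $\cC_{v,\rho}$ be the complex of
free abelian groups with basis
$\{\sigma\in\Omega_v\mid\sigma\supseteq\rho\}$. Here $\sigma$ has degree
$|\sigma|-|\rho|$, and the differential is the simplicial coboundary.

\begin{lemma}\label{l:subdiv}
If $\tau_v\subseteq\rho\in\max\Sigma_F$, then $H^q(\cC_{v,\rho})$ has
rank $h^q_F(\alpha_v)$.
\end{lemma}

\begin{proof}
Project to $\RR^d/\RR F$. The faces $G\supseteq F$ become the faces of a
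pointed cone, and the simplices $\sigma\supseteq\rho$ give a fan
subdividing this cone. Such a $\sigma$ lies in $\Omega_v$ exactly when
$\bar\sigma$ occurs in $\cI_F(\alpha_v)$. Hence
$\cC_{v,\rho}\otimes\CC$ and $\cI_F(\alpha_v)$ come from two
decompositions of the same locally closed set into relatively open
cones. Both compute its cohomology with compact supports.
\end{proof}

\section{Monomial ideals model the hypergeometric family}\label{s:model}

Here we compare $N=\bigoplus_vN_v$ with the hypergeometric family
near~$\beta$. Let $\cM=D/DI_A$, and let $y_i$ act on it by right
multiplication with $E_i-\beta_i$. The Koszul homology of $y$ on $\cM$
is the Euler--Koszul homology $\cH_i(E-\beta;S_A)$ of \cite{MMW05}, and
$\cH_0(E-\beta;S_A)=D/H_A(\beta)$. Holonomic rank is dimension after
tensoring over $\CC[x]$ with $\CC(x)$. We write
$\cM(x)=\CC(x)\otimes_{\CC[x]}\cM$.

\begin{lemma}\label{l:free}
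The $\CC(x)[y]$-module $\cM(x)$ embeds in a free module of rank
$\vol(A)$.
\end{lemma}

\begin{proof}
Put $f=\sum_jx_jt^{a_j}$ and $f_i=t_i\,\partial f/\partial t_i$. Sending
$\partial^u$ to $t^{Au}$ identifies $\cM(x)$ with $\CC(x)[\NN A]$, and
$y_i$ becomes $t_i\,\partial/\partial t_i+f_i-\beta_i$. These operators
also act on $\bar S=\CC(x)[\ZZ^d\cap\RR_{\ge0}A]$. Filter $\bar S$ by the
dilates of $\conv(0,A)$. As $f$ has generic coefficients,
Kouchnirenko's theorem applies; see \cite[\S2]{Kou76} and
\cite[\S2]{AS89}. It says that the associated graded ring is free of
rank $\vol(A)$ over the polynomial ring in the degree one classes of
$f_1,\dots,f_d$. These classes are the symbols of $y_1,\dots,y_d$. So a
homogeneous basis lifts to a basis of $\bar S$ over $\CC(x)[y]$.
\end{proof}

\begin{prop}\label{p:model}
There are a field $\LL\supseteq\CC(x)$ and an isomorphism
\[
 \LL[[y]]\otimes_{\CC(x)[y]}\cM(x)\ \cong\ \LL[[y]]\otimes_TN
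\]
of $\LL[[y]]$-modules. Consequently
\[
 \rk\cH_i(E-\beta;S_A)=\sum_v\dim\Tor_i^T(N_v,\CC),\qquad
 \jmp(\beta)=\sum_v\chi(N_v).
\]
\end{prop}

\begin{proof}
Order the group $\CC^n$ totally, comparing first by
$\operatorname{Re}(w\cdot z)$. Let $\LL$ be the field of Hahn series
$\sum_zg_zx^z$ with well-ordered support and coefficients
$g_z\in\CC(\lambda_1,\dots,\lambda_n)$. The indeterminate $\lambda_j$
stands for $\log x_j$, so that $D$ acts by
\[
 x_j\partial_j(gx^z)=(z_jg+\partial g/\partial\lambda_j)\,x^z .
\]
The logarithmic derivative of a rational function is never a nonzero
constant. Hence the field of constants of $\LL$ is~$\CC$.

For a sector $v$ and $z\in v+\ZZ^n$, define an element of the completion
of $\CC[\Sigma]$ by
\[
 c_z=s_{\tau_v}\prod_{j=1}^n\frac1{\Gamma(z_j+s_j+1)} .
\]
It is a unit times $s_{\nu(z)}$, where $\nu(z)=\{j\mid z_j\notin\NN\}$.
By the definition of $\alpha_v$, a simplex $\sigma\in\Sigma$ lies in
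$\Omega_v$ exactly when $\nu(z)\subseteq\sigma$ for some $z\in v$. So the
$c_z$ with $z\in v$ generate the completion of~$N_v$. Put
\[
 \Phi_v=\sum_{z\in v}c_z\exp\Bigl(\sum_js_j\lambda_j\Bigr)x^z,
 \qquad\Phi=(\Phi_v)_v .
\]
If $c_z\ne0$, then $\nu(z)$ lies in some maximal $\sigma\in\Sigma$, and
\[
 w\cdot z=\ell_\sigma(\beta)+\sum_{j\notin\sigma}(w_j-\ell_\sigma(a_j))z_j .
\]
Thus only finitely many nonzero terms have
$\operatorname{Re}(w\cdot z)$ below a given bound. Each homogeneous
component of $\Phi$ therefore lies in $\LL\otimes_\CC N$, so
$\Phi\in\LL[[y]]\otimes_TN$.

By the functional equation of $\Gamma$, the series $\partial^u\Phi_v$ is
given by the same formula with $z$ running over $v-u$. This set depends
only on $Au$, so $I_A\Phi=0$. Also $(E_i-\beta_i)\Phi=y_i\Phi$. Hence
$P\mapsto P\Phi$ induces an $\LL[[y]]$-linear map $\Psi$ between the two
modules in the statement.

We claim that $\Psi$ is surjective. By Nakayama's lemma we may work
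modulo $y$. There the image is a subspace of $\LL\otimes_\CC N/yN$ that
is stable under all $\partial_j$. The derivatives of its reduced echelon
basis have zero pivot entries, so they vanish. The subspace is therefore
defined over~$\CC$. If it were proper, some nonzero $\CC$-linear
functional $\eta=(\eta_v)$ on $N/yN$ would kill~$\Phi$. Distinct sectors
are disjoint, so the coefficient of $\lambda^ux^z$ gives
$\eta_v(c_zs^u)=0$ for all $z\in v$ and $u\in\NN^n$. These elements span
$N_v/yN_v$. So $\eta=0$, which proves the claim.

The target of $\Psi$ has rank $\sum_vm_A(v)=\vol(A)$ by
Lemma~\ref{l:count}. The source is torsion-free of rank at most
$\vol(A)$ by Lemma~\ref{l:free}. Hence $\Psi$ is also injective. The two
formulas follow by flat base change.
\end{proof}

\section{Local cohomology controls the number of generators}\label{s:gens}

It remains to estimate $\chi(N_v)$ for a fixed sector~$v$. We begin with
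the lower bound, where Theorem~\ref{t:frob} enters.

\begin{prop}\label{p:lower}
For each face $F\supseteq\tau_v$ we have
$\chi(N_v)\ge m_F(v)\,\delta_F(\alpha_v)$.
\end{prop}

\begin{proof}
Suppose that $h^q_F(\alpha_v)\neq0$. Let $N'\subseteq\Fp[\Sigma]$ be the
ideal generated by the same monomials as~$N_v$. After we invert the
determinants of the maximal simplices, $\ZZ[\Sigma]$ becomes finite over
the polynomial ring in $y$, since it embeds in the product of the
polynomial rings on these simplices. So for large $p$ the ring
$\Fp[\Sigma]$ is finite and free over $\Fp[y]$, and
$\mu(N')=\mu(N_v)$. The ranks agree because the Hilbert functions do.
Thus $\chi(N')=\chi(N_v)$.

Let $\qq\subseteq\Fp[y]$ be generated by the linear forms that vanish on
$F$ modulo~$p$. It has height $e_F$. For each $\rho\in\max\Sigma_F$, the
prime $\qq_\rho=\langle s_j\mid j\notin\rho\rangle$ lies over~$\qq$. Let
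$R$ be the completion of $\Fp[y]_\qq$. Then $R\otimes N'$ is the direct
sum of the completions of $N'$ at the primes over~$\qq$. Call
$\hat N_\rho$ the summand for~$\qq_\rho$. Since $\chi$ is nonnegative
and additive on direct sums,
\[
 \chi(N')\ \ge\ \chi(R\otimes N')\ \ge
 \sum_{\tau_v\subseteq\rho\in\max\Sigma_F}\chi(\hat N_\rho).
\]

Each $\hat N_\rho$ is torsion-free over $R$. It is an ideal in an
$R$-algebra, so the $p$th power map makes it a Frobenius module. To
compute its local cohomology, pass to the coefficient field
$K=\Fp(s_j\mid j\in\rho)$ and use the \v Cech complex of $N'$ on the
remaining variables. The part of multidegree zero is
$K\otimes\cC_{v,\rho}$, and Frobenius acts on it through~$K$. So the
$q$th local cohomology of $\hat N_\rho$ contains
$H^q(\Fp\otimes\cC_{v,\rho})$ as a subgroup of fixed elements. This
subgroup is nonzero by Lemma~\ref{l:subdiv} and the universal
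coefficient theorem. Theorem~\ref{t:frob} gives
$\chi(\hat N_\rho)\ge e_F-q$ for each of the $m_F(v)$ summands.
\end{proof}

For the remaining estimates we use a variant of Miller's irreducible
resolutions \cite{Mil02}. For a face $F\supseteq\tau_v$, put
$P_F=s_{\tau_v}\CC[\Sigma_F]$. Up to a shift by $|\tau_v|$, this is a
polynomial ring over the Stanley--Reisner ring of the link of $\tau_v$
in~$\Sigma_F$. So it is Cohen--Macaulay of dimension $\dim F$. The ring
$T$ acts on it through its quotient $T_F$ by the linear forms vanishing
on~$F$. Hence $P_F$ is free of rank $m_F(v)$ over $T_F$, with generators
in degrees at most $\dim F$. In particular,
\begin{equation}\label{e:tor}
 \dim\Tor^T_i(P_F,\CC)=m_F(v)\binom{e_F}{i},
\end{equation}
and these Tor groups lie in degrees at most~$d$.

\begin{lemma}\label{l:res}
There is a finite graded resolution $0\to N_v\to K^0\to K^1\to\cdots$ in
which $K^q$ is the direct sum of $h^q_F(\alpha_v)$ copies of $P_F$ for
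each $F\supseteq\tau_v$. A component $P_F\to P_G$ of the differential
vanishes unless $G\subsetneq F$.
\end{lemma}

\begin{proof}
Consider representations of the poset of faces containing $\tau_v$.
These are families $V$ of finite-dimensional vector spaces $V_F$ with
compatible maps $V_F\to V_G$ for $F\subseteq G$. The formula
\[
 \cN(V)=\bigoplus_{\substack{u\in\NN^n\\ \tau_v\subseteq\supp u\in\Sigma}}
        V_{\overline{\supp u}}\;s^u
\]
defines an exact functor to graded $\CC[\Sigma]$-modules. The
indecomposable injective representation $J_F$ equals $\CC$ on the faces
contained in $F$ and $0$ elsewhere, so $\cN(J_F)=P_F$. Moreover
$N_v=\cN(V)$ for the representation $V$ that equals $\CC$ on the faces
$G$ with $\alpha_v\in\NN A+\ZZ G$ and $0$ elsewhere. Let $J^\bullet$ be
the minimal injective resolution of this $V$, and put
$K^\bullet=\cN(J^\bullet)$. The claim about components follows from
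minimality, since $\Hom(J_F,J_G)$ is $\CC$ for $G\subseteq F$ and is zero
otherwise.

To find the multiplicities, form the Ishida complex
$\bigoplus_{G\supseteq F}W_G$ of an arbitrary representation~$W$. This is
an exact functor of $W$, and its $H^0$ is the socle of $W$ at~$F$. For
$W=J_G$ the complex is zero if $G\not\supseteq F$, and it is $\CC$ in
degree zero if $G=F$. If $G\supsetneq F$, it is the augmented cochain
complex of a polytope, hence acyclic. Therefore the cohomology of
$\cI_F(\alpha_v)$ is that of the complex of socles of $J^\bullet$
at~$F$. This complex has zero differential by minimality. So $J_F$
occurs $h^q_F(\alpha_v)$ times in $J^q$, and it does not occur for
$q>e_F$.
\end{proof}

\begin{prop}\label{p:upper}
Put
\[
 U_v=\sum_{F\supseteq\tau_v}m_F(v)\sum_{q<e_F}\binom{e_F-1}{q}h^q_F(\alpha_v).
\]
Then $64^{-d}U_v\le\chi(N_v)\le U_v$. Equality holds on the right if the
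faces that contribute to $U_v$ are pairwise incomparable.
\end{prop}

\begin{proof}
Extend $\chi$ to bounded complexes of finitely generated graded
$T$-modules by
$\chi(K)=\sum_{i\ge1}(-1)^{i-1}\dim\Tor_i^T(K,\CC)$. For an exact
sequence $0\to K'\to K\to K''\to0$, the number
$\chi(K')+\chi(K'')-\chi(K)$ is the rank of the connecting map
$\Tor_1(K'',\CC)\to\Tor_0(K',\CC)$. Thus $\chi$ is subadditive. By
\eqref{e:tor}, its value on $P_F$ placed in cohomological degree $q<e_F$
is
\[
 m_F(v)\sum_{i\ge1}(-1)^{i-1}\binom{e_F}{q+i}=m_F(v)\binom{e_F-1}{q}.
\]
For $q=e_F$, all of its $\Tor_i$ with $i\ge1$ vanish. Now
Lemma~\ref{l:res} gives $\chi(N_v)\le U_v$.

The summands $P_F\subseteq K^q$ with $q<e_F$ form a subcomplex $K'$, by
the last claim of that lemma. The quotient has no $\Tor_i$ for $i\ge1$,
so $\chi(N_v)=\chi(K')$. If the contributing faces are pairwise
incomparable, then $K'$ has zero differential, and $\chi(K')=U_v$.

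For the first inequality, put $r=\chi(N_v)$ and
$b=\dim T_{\le d}=\binom{2d}{d}$. By Lemma~\ref{l:res}, every
$\Tor_i^T(N_v,\CC)$ lies in degrees at most~$d$. The first syzygy module
$Z$ of $N_v$ has rank $r$. A coordinate projection embeds it in a free
module of rank $r$ generated in nonnegative degrees, so
$\dim Z_{\le d}\le rb$. Computing with the Koszul complex, we get
\[
 \dim\Tor^T_i(N_v,\CC)=\dim\Tor^T_{i-1}(Z,\CC)\le\binom{d}{i-1}rb
 \qquad(i\ge1).
\]
Applying $\Hom_T(-,T(-d))$ to the minimal free resolution of $N_v$ gives
free modules generated in nonnegative degrees. By local duality, the
part of $H^{d-i}_{\langle y\rangle}(N_v)$ in degrees $-d,\dots,0$
therefore has dimension at most $\binom d{i-1}rb^2$.

This local cohomology is also computed by the \v Cech complex on
$s_1,\dots,s_n$. For $\tau_v\subseteq\rho\in\Sigma$, the part of that
complex in the multidegree of $s_\rho^{-1}$ is
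$\cC_{v,\rho}\otimes\CC$, shifted by~$|\rho|$. So Lemma~\ref{l:subdiv}
yields
\[
 \sum_{F\supseteq\tau_v}m_F(v)\,h_F^{e_F-i}(\alpha_v)\le\binom d{i-1}rb^2 .
\]
In $U_v$ these terms have weights
$\binom{e_F-1}{i-1}\le\binom d{i-1}$. Summing over $i$ gives
$U_v\le rb^3\le64^dr$.
\end{proof}

\section{The size of rank-jumps}\label{s:size}

We now assemble the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{t:two}]
By Proposition~\ref{p:model}, $\jmp(\beta)=\sum_v\chi(N_v)$, and every
term is nonnegative. Lemma~\ref{l:count} gives $\sum_vU_v=U(\beta)$ and,
for each face $F$,
\[
 \sum_{v:\,\tau_v\subseteq F}m_F(v)\,\delta_F(\alpha_v)
 =\vol(F)\sum_{\alpha\in\Lambda_F(\beta)}\delta_F(\alpha).
\]
Now sum Propositions~\ref{p:lower} and~\ref{p:upper} over the sectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If $\beta\in E^k_A$, then Lemma~\ref{l:ishida} provides $F$ and
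$\alpha\in\Lambda_F(\beta)$ with
$\delta_F(\alpha)\ge e_F-(k-\dim F)=d-k$. Hence
$\jmp(\beta)\ge L(\beta)\ge d-k$. The set $E^k_A$ is nonempty for
$k=\depth S_A$.

For sharpness, put $c=d-k$ and $\epsilon=(1,0,\dots,0)\in\NN^{c+1}$. Let
$A'$ generate the semigroup $\NN^{c+1}\smallsetminus\{\epsilon\}$. The
ring $S_{A'}$ has colength one in a polynomial ring. So it has depth
one, and the only nonzero $h^q_F(\alpha)$ with $q<e_F$ is
$h^1_\varnothing(\epsilon)=1$. By Theorem~\ref{t:two}, the jump for $A'$
is $c$ at $\epsilon$ and zero elsewhere. Let $A$ be block diagonal, with
blocks $A'$ and the identity matrix of size $k-1$. This raises the depth
to $k$ and preserves the volume. It also preserves the ranks, because it
only adds equations $x_j\partial_j-\beta_i$ in new variables.
\end{proof}

The criterion for constant rank in \cite[Corollary~9.2]{MMW05} now
follows without pointedness.

\begin{cor}
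For every $A$, the rank of $H_A(\beta)$ equals $\vol(A)$ for all $\beta$
if and only if $S_A$ is Cohen--Macaulay.
\end{cor}

\begin{proof}
If $S_A$ is Cohen--Macaulay, then each $\pp_F$ has grade $e_F$, so
$U=0$. Otherwise let $F$ be the smallest face. Then $\NN A+\ZZ F=\NN A$,
and $\pp_F$ is the unique maximal graded ideal. Its grade is less than
$e_F$, so $h^q_F(\alpha)\ne0$ for some $\alpha$ and some $q<e_F$. Hence
$L(\alpha)>0$.
\end{proof}

\begin{example}
Consider the translates $\alpha+\ZZ G$ with $\alpha\in\Lambda_G(\beta)$
that miss $\NN A$. A rank-jumping $\beta$ is \emph{simple} for $F$ if
all maximal such translates have $G=F$. Suppose that there are $l$ of
them. For $\alpha\in\Lambda_G(\beta)$, the faces omitted from
$\cI_G(\alpha)$ are then either none or those between $G$ and~$F$. So the
only contributions to $L$ and $U$ are $l$ values $h^1_F(\alpha)=1$, and
\[
 L(\beta)=\jmp(\beta)=U(\beta)=l\,(e_F-1)\vol(F).
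\]
This is the formula of \cite{Oku06,Ber11}.
\end{example}

\begin{remark}
Let $A$ be pointed. If $F$ contributes to $U(\beta)$, then
$\beta\in\ZZ^d+\CC F$, and all of $\beta+\CC F$ is rank-jumping. At a
very general point of an irreducible component of the rank-jumping
locus, these conditions leave only one face. So $\jmp(\beta)=U(\beta)$
there.
\end{remark}

\section{Higher Euler--Koszul homology}\label{s:higher}

In the extremal example $A'$ above, with $\beta=\epsilon$, one ideal
$N_v$ is the maximal ideal of $\CC[\Sigma]$ and the others are free over
$T$. So $\cH_i$ has rank $\binom{c+1}{i+1}$ for $i\ge1$. It is natural to
ask whether this example minimizes all of these ranks, that is, whether
\begin{equation}\label{e:binom}
 \beta\in E^k_A\quad\Longrightarrow\quad
 \rk\cH_i(E-\beta;S_A)\ge\binom{d-k+1}{i+1}\quad\text{for all }i\ge1 .
\end{equation}

\begin{thm}\label{t:counter}
Statement \eqref{e:binom} holds if $A$ is pointed and $\conv(0,A)$ is a
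simplex. It fails for some pointed~$A$.
\end{thm}

The counterexample rests on a fact about exterior algebra.

\begin{lemma}\label{l:wedge}
Let $d=4^8$ and $m=2d$. For general decomposable
$\omega_1,\dots,\omega_m\in\bigwedge^2\CC^d$, the sum of the subspaces
$\omega_i\wedge\CC^d$ of $\bigwedge^3\CC^d$ is direct.
\end{lemma}

\begin{proof}
The condition is Zariski open, so one example suffices. Index a basis
$\epsilon_z$ by the grid $\{1,2,3,4\}^8$, which has $m$ lines parallel to
the axes. If the $i$th line has points $z_1,\dots,z_4$, put
$\omega_i=(\epsilon_{z_1}+\epsilon_{z_2})\wedge
(\epsilon_{z_3}+\epsilon_{z_4})$. Suppose that
$\sum\omega_i\wedge u_i=0$.

A point $z$ off the $i$th line shares a grid line with at most one of
$z_1,\dots,z_4$. Choose $z'\in\{z_1,z_2\}$ and $z''\in\{z_3,z_4\}$ that
share no grid line with~$z$. The coefficient of
$\epsilon_{z'}\wedge\epsilon_{z''}\wedge\epsilon_z$ shows that the
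$z$-coordinate of $u_i$ is zero. Thus $\omega_i\wedge u_i$ involves only
triples on the $i$th line, and these terms vanish separately.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
If $\conv(0,A)$ is a simplex, choose $w$ so that $\Sigma$ has a single
maximal simplex. Then the $N_v$ are monomial ideals in the polynomial
ring $\CC[\Sigma]=T$. Let $\beta\in E^k_A$ with $k<d$.
Lemmas~\ref{l:ishida}, \ref{l:count} and~\ref{l:subdiv} give a sector
with $H^k_{\langle y\rangle}(N_v)\neq0$. So $T/N_v$ has projective
dimension at least $d-k+1$. By Brun and R\"omer \cite{BR04}, a
multigraded module of projective dimension $l$ has $i$th Betti number at
least $\binom li$. Now Proposition~\ref{p:model} gives \eqref{e:binom}.

For the counterexample, take $d$ and $m$ as in Lemma~\ref{l:wedge}.
Perturb the rays of the cone over a cyclic $(d-1)$-polytope with $3m$
vertices to general rational rays. The resulting pointed cone has
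simplicial proper faces, and any five of its rays span a face. Choose
generators $g_i,g_i',g_i''\in2\ZZ^d$ of the rays, indexed by
$i\in\ZZ/m\ZZ$. Put
\[
 \sigma_i=\{g_i,g_i'\},\qquad B_i=\sigma_i\cup\sigma_{i+1}\cup\{g_i''\},
 \qquad\omega_i=g_i\wedge g_i' .
\]
Let $\Delta$ be the simplicial complex with facets $B_i$. It is homotopy
equivalent to a circle. Fix $\beta\in\ZZ^d\smallsetminus2\ZZ^d$ in the
interior of the cone. The columns of $A$ are the $3m$ ray generators
together with all vectors $\beta+\gamma$, where
$\gamma\in\ZZ^d\smallsetminus\bigcup_i\ZZ B_i$ is a combination of the
ray generators with coefficients in $[0,1]$. These $\gamma$ represent
all classes modulo the lattice spanned by the ray generators, so
$\ZZ A=\ZZ^d$.

We claim that for a proper face $G$ and $\alpha\in\Lambda_G(\beta)$,
\[
 \alpha\notin\NN A+\ZZ G\quad\Longleftrightarrow\quad
 G\in\Delta\ \text{ and }\ \alpha\equiv\beta\bmod\ZZ G .
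\]
Represent $\alpha$ by $\beta+\gamma$, where $\gamma$ is a combination of
$G$ with coefficients in $(0,1]$. If the right side fails, then $\gamma$
lies in no $\ZZ B_i$, so $\beta+\gamma$ is a column. For the converse,
suppose that $\beta$ is congruent modulo $\ZZ B_i$ to a sum of columns.
By parity, one of them has the form $\beta+\gamma$. A supporting
functional of $B_i$ shows that all the others lie in~$B_i$. Then
$\gamma\in\ZZ B_i$, which is impossible. This proves the claim.

By the claim and Lemma~\ref{l:ishida},
$H^3_\mm(S_A)_\beta\cong\tilde H^1(\Delta;\CC)\ne0$, so
$\beta\in E^3_A$. The claim also determines the ideals~$N_v$. If
$\tau_v\neq\varnothing$, then $N_v=s_{\tau_v}\CC[\Sigma]$ is free
over~$T$. For the unique sector with $\tau_v=\varnothing$, the ideal is
the kernel of $\CC[\Sigma]\to\CC[\Delta]$. Hence
\[
 \rk\cH_{d-5}(E-\beta;S_A)=\dim\Tor^T_{d-4}(\CC[\Delta],\CC).
\]

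Write $\CC[B_i]$ and $\CC[\sigma_i]$ for the Stanley--Reisner rings of
these simplices. Checking one multidegree at a time gives exact
sequences
\[
 0\to\CC[\Delta]\to\bigoplus_i\CC[B_i]\to M\to0,\qquad
 0\to M\to\bigoplus_i\CC[\sigma_i]\to\CC\to0 .
\]
Here the map to $M$ takes differences of restrictions, and the map to
$\CC$ adds constant terms. Each $\CC[B_i]$ has projective dimension
$d-5$, so
$\Tor_{d-4}(\CC[\Delta],\CC)\cong\Tor_{d-3}(M,\CC)$. Identify
$\Tor_{d-l}(\CC,\CC)$ with $\bigwedge^l\CC^d$. Then
$\Tor_{d-l}(\CC[\sigma_i],\CC)$ maps isomorphically onto
$\omega_i\wedge\bigwedge^{l-2}\CC^d$. By Lemma~\ref{l:wedge}, the sum of
these maps is injective for $l=3$, and hence also for $l=2$. The second
sequence now gives
\[
 \rk\cH_{d-5}(E-\beta;S_A)=\binom d2-2d=\binom{d-2}{2}-3 .
\]
For $k=3$ and $i=d-5$, statement \eqref{e:binom} would require at least
$\binom{d-2}{2}$.
\end{proof}

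\end{document}
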